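\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ex}{ex}
\newcommand{\Size}[1]{\lvert #1\rvert}
\newcommand{\Set}[1]{\lbrace #1\rbrace}
\newcommand{\rc}[2]{{\vee}[#1;#2]}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\let\phi\varphi

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}
\numberwithin{equation}{section}

\title{Refinements of partitions and a normalizer chain}
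\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The translation group of $\mathbb{F}_2^n$ gives rise to a chain of
normalizers $N_n^i$ in a Sylow $2$-subgroup of $\Sym(2^n)$, whose terms were
known for $i\le n-1$. We determine $N_n^i$ for all $i\le n+\sqrt n-8$ in
terms of longest refinements of partitions into distinct parts, and we find
the asymptotic value of $\log_2\Size{N_n^i}$ up to $i=n+\sqrt{2n}$. We also
prove that membership in the new terms is coNP-complete. Hence, unless
$\mathrm{P}=\mathrm{NP}$, the whole chain has no efficiently checkable
description like the one known for its first terms.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Sigma_n$ be a Sylow $2$-subgroup of $\Sym(2^n)$ containing the
translation group $T$ of $\mathbb{F}_2^n$. Taking normalizers in $\Sigma_n$
repeatedly, starting from $T$, produces a chain $N_n^0\le N_n^1\le\cdots$.
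Aragona, Civino, Gavioli and Scoppola were led to it by a question in
differential cryptanalysis~\cite{ACGS21a}. In~\cite{ACGS21b} they showed that
every term is generated by \emph{rigid commutators}. These are involutions
$\rc aI$ indexed by an integer $a\le n$ and a set
$I\subseteq\Set{1,\dots,a-1}$, which is regarded as a partition into distinct
parts. Their main theorem describes the terms with $i\le n-2$: if
$\Size I\ge2$ and $\sum I\le a$, then $\rc aI$ enters the chain at step
$n-2+\sum I-a$. It follows that $\log_2\Size{N_n^i:N_n^{i-1}}=a_{i+2}$ for
$1\le i\le n-2$, where $a_m$ counts the partitions of the integers up to $m$
into at least two distinct parts. For $i>n-2$ they asked for a similar
combinatorial description of the generators, and for the behavior of the
indices.

The same authors later obtained one more term, $N_n^{n-1}$, by means of
unrefinable partitions~\cite{ACGS22}. The initial segment of the chain has
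analogues in Lie rings over $\mathbb{Z}/m\mathbb{Z}$~\cite{ACG23a} and in
Sylow $p$-subgroups for odd $p$~\cite{AGN25}. In the Lie ring over
$\mathbb{Z}$, where parts may be repeated without limit, the whole chain is
known~\cite{ACG23b}. To our knowledge, no term of the original chain after
the $(n-1)$-th has been described for general $n$.

In this paper we follow the chain for a number of further steps that tends to
infinity with $n$. Let $\sum I>a$. For $a\le b\le n$, consider bins whose
sizes are the parts of $I$ and one more bin of size $b-a$. Let $\mu$ be the
largest number, over all $b$, of distinct positive integers of sum $b+1$ that
fit into these bins. We prove in Theorem~\ref{thm:main} that, as far as step
$n+\sqrt n-8$, the commutator $\rc aI$ enters the chain exactly at step
\[
  n-3+2\Bigl(\sum I-a\Bigr)+\mu-\Size I,
\]
less an explicit correction which only concerns partitions with about
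$\sqrt{2n}$ parts or more. This goes beyond~\cite{ACGS22} for every
$n\ge64$. The number $\sqrt n$ of new steps is of the right order, since the
rule fails before step $n+\sqrt{2n}$.

We then determine the growth of the chain all the way to step $n+\sqrt{2n}$.
By Theorem~\ref{thm:growth}, if $0\le\theta\le\sqrt2$ and
$i=\lfloor n+\theta\sqrt n\rfloor$, then
\[
  \lim_{n\to\infty}\frac{\log_2\Size{N_n^i}}{\log_2\Size{N_n^{n-2}}}
  =\max\Bigl\{1,\ \exp\frac{\pi(\theta-\theta_0)}{4\sqrt3}\Bigr\},
  \qquad \theta_0=\sqrt2-\frac{2\sqrt3\ln2}{\pi}=0.649\ldots
\]
So the drop of the indices at $i=n-1$, visible in the tables
of~\cite{ACGS21b}, lasts for about $0.65\sqrt n$ steps, after which the
growth resumes at half its earlier exponential rate.

One would like a description of the kind given in~\cite{ACGS21b} for every
$i$. We do not describe the whole chain, and Theorem~\ref{thm:hard} shows
that, unless $\mathrm{P}=\mathrm{NP}$, no condition on $(n,i,a,I)$ that can
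be checked in time polynomial in $n$ does so. The obstruction appears already
for $i\le n+n^{\eps}$.

Section~\ref{sec:prel} recalls what we need about rigid commutators. In
Section~\ref{sec:depth} we introduce the depth of a rigid commutator and
compute it, and in Section~\ref{sec:main} we show that it governs the chain.
The growth of the chain is studied in Section~\ref{sec:growth} and the
membership problem in Section~\ref{sec:hard}. Section~\ref{sec:open} lists
what remains open.

\section{Rigid commutators and the normalizer chain}\label{sec:prel}

Let $n\ge3$. The group $\Sigma_n$ acts on the binary words $w_1\dots w_n$ and
is generated by $s_1,\dots,s_n$, where $s_a$ changes the letter $w_a$ if
$w_1=\dots=w_{a-1}=0$ and fixes the other words. For $1\le a\le n$ and
$I\subseteq\Set{1,\dots,a-1}$, the \emph{rigid commutator} $\rc aI$ is the
left-normed commutator of the $s_x$ with $x\in\Set{1,\dots,a}\setminus I$,
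taken in decreasing order of $x$. We call $a$ its \emph{base} and the elements
of $I$ its \emph{parts}. Different pairs $(a,I)$ give different non-trivial
permutations, and $\cR$ denotes the set of all of them together with the
identity. The group $T$ is generated by the $\rc a\emptyset$. We put
\[
  N_n^0=N_{\Sigma_n}(T),\qquad N_n^i=N_{\Sigma_n}(N_n^{i-1}),\qquad
  \cM^i=N_n^i\cap\cR .
\]

\begin{theorem}[{\cite[Sections~2--4]{ACGS21b}}]\label{thm:known}
The following hold.
\begin{enumerate}
\item\label{it:comm} Let $c=\rc aI$ and $d=\rc bJ$ with $a\le b$. Then
  $[c,d]=[d,c]$ equals $\rc b{I\cup(J\setminus\Set a)}$ if $a\in J$, and is
  trivial otherwise.
\item\label{it:sat} For every $i\ge0$ the group $N_n^i$ is generated by
  $\cM^i$ and has order $2^{\Size{\cM^i}-1}$, and
  $\cM^{i+1}=\Set{c\in\cR\mid[c,\cM^i]\subseteq\cM^i}$.
\item\label{it:first} For $0\le i\le n-2$ we have $\rc aI\in\cM^i$ if and
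  only if $\Size I\le1$ or $\sum I-a\le i-n+2$.
\end{enumerate}
\end{theorem}

The \emph{excess} and the \emph{weight} of $c=\rc aI$ are
\[
  \ex(c)=\sum I-a,\qquad
  \phi(c)=\sum_{x\in I}(2x-1)-(2a-1)=2\ex(c)-\Size I+1 .
\]
Up to an additive constant, $\phi$ is one of the level functions used
in~\cite{ACG23b}. We write $\cG=\cM^{n-2}$ and $\cE=\cR\setminus\cG$. By
item~\eqref{it:first}, $\cE$ is the set of rigid commutators of positive
excess. All of them have base at least $4$.

\begin{fact}\label{fact:weight}
If $c,d\in\cR$ and $[c,d]\ne1$, then $\phi([c,d])\le\phi(c)+\phi(d)$, by
item~\eqref{it:comm}. If $1\ne d\in\cG$, then $\phi(d)\le-1$, because
$\ex(d)=0$ forces $d$ to have at least two parts.
\end{fact}

We put $I^*=I\setminus\Set1$ and
\[
  \rho=\max\Set{r\mid 1+\dots+r\le n+1},\qquad
  \rho^*=\max\Set{r\mid 2+\dots+(r+1)\le n+1}.
\]
Then $\rho-1\le\rho^*\le\rho$ and $\sqrt{2n}-\frac32<\rho\le\sqrt{2n}$.

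A finite set $Y$ of positive integers is \emph{unrefinable} if none of its
elements is the sum of two distinct positive integers outside $Y$. The next
bound comes from a standard count (compare~\cite{ACCL22}).

\begin{fact}\label{fact:unref}
If $Y$ is unrefinable and $\Size Y=r$, then $\max Y\le2r$ and
$\sum Y\le r(r+1)$. Indeed, if $y$ is the $k$-th smallest element of $Y$,
each of the $\lfloor(y-1)/2\rfloor$ disjoint pairs $\Set{u,y-u}$ with
$0<u<y/2$ meets $Y$, and so $y\le2k$.
\end{fact}

\section{The depth of a rigid commutator}\label{sec:depth}

\begin{definition}
We write $c\to z$, and call this a \emph{move}, if $c\in\cR$ and
$z=[c,d]\ne1$ for some $d\in\cG$. The \emph{cost} of the move is
$\phi(c)-\phi(z)$. The \emph{depth} $\ell(c)$ of $c\in\cE$ is the largest
number of terms of a sequence $c=c_1\to\dots\to c_k$ in $\cE$. For $c\in\cG$
we put $\ell(c)=0$.
\end{definition}

By Fact~\ref{fact:weight} every move costs at least $1$. So the depth is
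finite, and
\begin{equation}\label{eq:rec}
  \ell(c)=1+\max_{d\in\cG}\ell([c,d])\qquad(c\in\cE).
\end{equation}

\subsection{Moves}
By Theorem~\ref{thm:known}, the moves from $\rc aI$ are of two kinds. In both,
$Y$ is a set of positive integers which may be taken disjoint from $I$.
\begin{itemize}
\item An \emph{inner} move replaces a part $x$ by a set
  $Y\subseteq\Set{1,\dots,x-1}$ with $\sum Y\le x$. It costs
  $2(x-\sum Y)+\Size Y-1$.
\item An \emph{outer} move leads to $\rc b{I\cup Y}$, where $a<b\le n$,
  $a\notin Y$ and $\sum Y\le b-a$. It costs $2(b-a-\sum Y)+\Size Y$.
\end{itemize}
No move increases the excess, so a sequence of moves ending in $\cE$ lies in
$\cE$. A move of cost $1$ is called \emph{tight}. The tight moves are
\emph{deleting} the part $1$, \emph{splitting} a part into two new parts with
the same sum, and \emph{appending} a new part $y\ne a$ while raising the base
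to $a+y\le n$.

\begin{fact}\label{fact:lower}
Subtracting $1$ from the least part, and dropping it if it becomes $0$, is a
move which lowers the excess by exactly $1$. Hence $\ell(c)\ge\ex(c)$, and a
longest sequence in $\cE$ starting from $c\in\cE$ ends at excess $1$.
\end{fact}

\begin{lemma}\label{lem:tight}
Let $c=\rc aI$ with $a\ge2$, and let $Y$ be a set of positive integers
disjoint from $I$.
\begin{enumerate}
\item If $x\in I$, $\sum Y\le x$ and $Y\not\subseteq\Set1$, then
  $\rc a{(I\setminus\Set x)\cup Y}$ can be reached from $c$ by tight moves.
\item If $a\le b\le n$, $\sum Y\le b-a$ and $(b,Y)\ne(2a,\Set a)$, then
  $\rc b{I\cup Y}$ can be reached from $c$ by tight moves.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We argue by induction on the cost $D$ of replacing $x$ by $Y$, and may
assume $D>1$. If $Y=\Set y$, then $2\le y<x$. We replace $x$ by $\Set{1,y}$,
which costs $D-1$, and we delete $1$. The deletion comes last if $1\notin I$
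and first if $1\in I$. If $\Size Y\ge2$, let $y$ be the sum of the two largest
elements of $Y$, and let $Y'$ be $Y$ with these two elements replaced by $y$.
Since $D>1$, we have $y<x$. We replace $x$ by $Y'$, which costs $D-1$, and we
split $y$ into the two elements. The splitting comes last if $y\notin I$ and
first if $y\in I$.

(2) The base can be raised by $1$ without changing the parts: append $1$ and
delete $1$, in the order that is possible. We have to do this $b-a-\sum Y$
times and to append each element of $Y$. The only constraint is that an
appended part must differ from the current base. If $\max Y\ne a$, we append
$\max Y$ first. If $\max Y=a$, by hypothesis there is another operation to
perform, and we start with it. In both cases the base then exceeds every
element of $Y$, and the remaining operations can be done in any order.
\end{proof}

A \emph{shift} consists in raising a base $a<n$ by $1$, or in replacing a
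part $x\ge3$ by $x-1$ when $x-1$ is not a part. By Lemma~\ref{lem:tight} it is
a composition of tight moves. It lowers the excess by $1$ and preserves
$\Size I$ and $\Size{I^*}$. No shift applies to $\rc aI$ exactly when $a=n$
and $I^*=\Set{2,\dots,r+1}$ for some $r\ge0$.

\begin{lemma}\label{lem:descent}
Let $c=\rc aI\in\cE$ with $\Size{I^*}\le\rho^*$. Then tight moves lead from
$c$ to a commutator of excess $1$ with at least $\min\Set{\Size I,\rho}$
parts. If $\Size{I^*}=\rho^*$, they lead to one with $\rho$ parts.
\end{lemma}

\begin{proof}
Apply shifts as long as the excess is at least $2$. Either we reach excess
$1$, or we stop at some $\rc nJ$ with $J^*=\Set{2,\dots,r+1}$, $r\le\rho^*$
and $\sum J\ge n+2$. In the latter case $\sum J^*\le n+1$ forces $1\in J$ and
$\sum J=n+2$. Then $r=\rho$, and we delete $1$. This proves the first claim.

The second claim follows from the first unless $\Size I=\Size{I^*}=\rho-1$.
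In that case $c\ne\rc n{\Set{2,\dots,\rho}}$, because $2+\dots+\rho\le n$. So
we can append $1$, or split some part $x\ge3$ into $1$ and $x-1$. This
preserves the excess and $\Size{I^*}$ and gives $\rho$ parts, and the first
claim applies.
\end{proof}

\subsection{Packings}
\begin{definition}
A \emph{packing} of $c=\rc aI$ consists of an integer $b$ with $a\le b\le n$
and a set $Z$ of positive integers, called \emph{items}, written as a disjoint
union of possibly empty \emph{bins} $Z_0$ and $Z_x$, $x\in I$, such that
\[
  \sum Z_0\le b-a\qquad\text{and}\qquad\sum Z_x\le x\quad(x\in I).
\]
For $c\in\cE$ we denote by $\mu(c)$ the largest value of $\Size Z$ over the
packings $(b,Z)$ of $c$ with $\sum Z=b+1$, and we put
\[
  \bar\mu(c)=\mu(c)-\max\Set{0,\Size{I^*}-\rho^*}.
\]
\end{definition}

Clearly $\mu(c)\le\rho$. By induction on the number of moves, if $\rc bZ$ can
be reached from $c$, then $(b,Z)$ is a packing of $c$. In particular $\mu(c)$
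is defined, by Fact~\ref{fact:lower}.

\begin{fact}\label{fact:pack}
If $c$ has a packing $(b,Z)$ with $\sum Z>b$, then
$\mu(c)\ge\min\Set{\Size Z,\rho}$. Indeed, as long as $\sum Z>b+1$ we can
lower $\sum Z-b$ by $1$, by raising $b$ or by replacing an item $y\ge2$ with
$y-1\notin Z$. If neither is possible, then $b=n$ and $Z=\Set{1,\dots,r}$
with $r>\rho$, and we discard the item $1$.
\end{fact}

\begin{proposition}\label{prop:formula}
For every $c=\rc aI\in\cE$ we have
\[
  \ell(c)=2\ex(c)-1+\bar\mu(c)-\Size I=\phi(c)+\bar\mu(c)-2 .
\]
\end{proposition}

\begin{proof}
A sequence of moves from $c$ to a commutator $\rc bZ$ of excess $1$ has total
cost
\begin{equation}\label{eq:cost}
  2\ex(c)-2+\Size Z-\Size I ,
\end{equation}
where $\Size Z\le\mu(c)$ and $\Size{Z^*}\le\rho^*$. A move lowers the number
of parts greater than $1$ by at most one. When it does, it replaces some
$x\ge2$ by a subset of $\Set1$, and so it costs at least $2$. The sequence
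therefore contains at least $\Size{I^*}-\rho^*$ moves which are not tight. By
Fact~\ref{fact:lower}, $\ell(c)$ is at most the stated value. We now construct
a sequence of that length.

Suppose first that $\Size{I^*}>\rho^*$. While there are $r>\rho^*$ parts
greater than $1$, shift the least of them down to $2$, delete $1$ if it is a
part, and replace $2$ by $1$. The last move costs $2$ and the others are
tight. Just before the last move the parts add up to at least
$2+\dots+(r+1)\ge n+2$, so we stay in $\cE$. After $\Size{I^*}-\rho^*$ rounds,
Lemma~\ref{lem:descent} leads by tight moves to excess $1$ and $\rho$ parts.
Thus $\mu(c)=\rho$, and Eq.~\eqref{eq:cost} gives the required length.

Suppose now that $\Size{I^*}\le\rho^*$. It is enough to reach excess $1$ and
$\mu(c)$ parts by tight moves. Take a packing $(b,Z)$ with $\sum Z=b+1$ and
$\Size Z=\mu(c)$. We may assume $(b,Z_0)\ne(2a,\Set a)$. Indeed, otherwise
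$Z\setminus\Set a$ is a subset of $\Set{1,\dots,a-1}$ of sum $a+1$. Since
$a(a-1)/2=a+1$ has no integer solution, some $y<a$ is not in $Z$, and we can
use $(a+y,\Set y)$ in place of $(b,Z_0)$.

Go through the $x\in I^*$ in increasing order, and whenever
$Z_x\subseteq\Set1$ do the following. If $x\notin Z$, replace $Z_x$ by
$\Set x$. If $x\in Z$, exchange the item $x$ with the content of $Z_x$. Here
the item $x$ comes from $Z_0$ or from a bin $Z_{x'}$ with $x'>x$, so the bins
already treated do not change. Neither $\Size Z$ nor $\sum Z$ decreases, and
if $Z_0$ changes then its sum becomes less than $b-a$. We obtain a packing
with
\[
  \sum Z>b,\quad \Size Z\ge\mu(c),\quad (b,Z_0)\ne(2a,\Set a),\quad
  Z_x\not\subseteq\Set1\ \text{ for all } x\in I^* .
\]
Starting from $c$, replace each $x\in I$ by $Z_x$, in increasing order of $x$.
If $Z_x\ne\Set x$, the elements of $Z_x$ are less than $x$, so none of them is
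a part at that moment. Finally add $Z_0$ and raise the base to $b$. By
Lemma~\ref{lem:tight}, all this can be done by tight moves, and it ends at
$\rc bZ\in\cE$.

A tight move increases the number of parts greater than $1$ by at most one. If
this number equals $\rho^*$ at some point of the sequence, we continue from
that point by the second claim of Lemma~\ref{lem:descent}. Otherwise it stays
below $\rho^*$, and we continue from $\rc bZ$ by the first claim. In both
cases we reach excess $1$ with at least $\mu(c)$ parts.
\end{proof}

\begin{fact}\label{fact:corr}
If $c=\rc aI\in\cE$ and $\ell(c)\le\rho$, then $\bar\mu(c)=\mu(c)$ or
$\bar\mu(c)=\rho-1$. Indeed, $\Size{I^*}\ge\rho^*+2$ would give
$\sum I\ge(n+2)+(\rho^*+3)$ and $\ell(c)\ge\ex(c)>\rho$, while
$\Size{I^*}=\rho^*+1$ gives $\mu(c)=\rho$.
\end{fact}

\section{The chain beyond the $(n-2)$-th term}\label{sec:main}

The depth only takes into account commutators with elements of $\cG$. To
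compare it with the chain we must also control the commutator of two elements
of $\cE$. The base of one of them is then a part of the other, so one of the
two has a bin of size at least $n/2$. The next lemma turns a large bin into a
lower bound for $\mu$.

\begin{lemma}\label{lem:mu}
If $c=\rc aI\in\cE$, then
\begin{enumerate}
\item $\mu(c)\ge\sqrt{2n-a}-\frac32$;
\item $\mu(c)\ge\sqrt{n+x}-3$ for every $x\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the fact that the $k$-th smallest positive integer outside a set of $r$
elements is at most $r+k$.

(1) Among the packings $(a,Y)$ with $\sum Y=a+1$, choose one with $r=\Size Y$
as large as possible. Then $Y$ is unrefinable, so $a+1\le r(r+1)$ by
Fact~\ref{fact:unref}. Let $s\ge r$ be the largest integer with
$\binom{s+1}2-\binom{r+1}2\le n-a$. Take as $Z_0$ the $s-r$ smallest positive
integers outside $Y$, and let $b=a+\sum Z_0\le n$. This shows $\mu(c)\ge s$.
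By the maximality of $s$,
\[
  \bigl(s+\tfrac32\bigr)^2>(s+1)(s+2)>2(n-a)+r(r+1)>2n-a .
\]

(2) If $x\le3\sqrt n$, then $\sqrt{n+x}\le\sqrt n+\frac32$ and the claim
follows from (1). Let $x>3\sqrt n$. Consider the packings $(b,Y)$ of $c$ with
$Y_x=\emptyset$ and $\sum Y=b+1-x$. One of them is obtained from
$(a,I\setminus\Set x)$ by repeatedly lowering the least item. Choose one with
$r=\Size Y$ as large as possible. Then $Y$ is unrefinable, and $n-b\le r$,
since otherwise the least positive integer outside $Y$ could be added both to
$Y_0$ and to $b$. By Fact~\ref{fact:unref},
\[
  \max Y\le2r\le2\rho<x\qquad\text{and}\qquad r(r+1)\ge n+1-x-r .
\]
We show that $\mu(c)\ge s$, where $s=\lfloor\sqrt{n+x}\rfloor-2$. If
$s\le r+1$, it suffices to put the item $x$ into $Y_x$. Otherwise put into
$Y_x$ the $s-r-1$ smallest positive integers outside $Y$, which are less than
$s$, together with the number $y$ that brings their sum to $x$. We have
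\[
  2y\ge2x-s(s-1)+r(r+1)\ge(n+x)-s^2+s+1-r\ge5s+5-r>4s .
\]
So $y$ exceeds all the other items, and we have a packing with $s$ items of
sum $b+1$.
\end{proof}

\begin{proposition}\label{prop:key}
If $c,d\in\cE$ have depth at most $\rho$ and $[c,d]\in\cE$, then
\[
  \ell([c,d])\le\ell(c)+\ell(d)-\sqrt n+\tfrac{13}2 .
\]
\end{proposition}

\begin{proof}
By symmetry we may assume that the base $a$ of $c$ is a part of $d$. From
Proposition~\ref{prop:formula} and Fact~\ref{fact:weight},
\[
  \ell([c,d])\le\phi(c)+\phi(d)+\rho-2
  =\ell(c)+\ell(d)+2-\bigl(\bar\mu(c)+\bar\mu(d)-\rho\bigr).
\]
We have to show that $\bar\mu(c)+\bar\mu(d)-\rho\ge\sqrt n-\frac92$. Since
$\rho-1>\sqrt{2n}-\frac52$, Fact~\ref{fact:corr} and Lemma~\ref{lem:mu}(2)
give $\bar\mu(d)\ge\sqrt{n+a}-3$. This is enough if $\bar\mu(c)=\rho-1$.
Otherwise $\bar\mu(c)=\mu(c)\ge\sqrt{2n-a}-\frac32$, and by concavity in
$a\in[0,n]$,
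\[
  \sqrt{2n-a}+\sqrt{n+a}\ge\sqrt{2n}+\sqrt n\ge\rho+\sqrt n .\qedhere
\]
\end{proof}

We can now prove the main result. For $j\ge0$ let
$\cD_j=\Set{c\in\cR\mid\ell(c)\le j}$. By Proposition~\ref{prop:formula},
$\cD_j$ consists of the identity, the $\rc aI$ with $\sum I\le a$, and the
$c=\rc aI$ with $\sum I>a$ such that
\[
  2\Bigl(\sum I-a\Bigr)-1+\mu(c)-\Size I-\max\Set{0,\Size{I^*}-\rho^*}\le j .
\]

\begin{theorem}\label{thm:main}
For every $j\ge0$ we have $\cM^{n-2+j}\subseteq\cD_j$. If
$j\le\max\Set{1,\sqrt n-6}$, then $\cM^{n-2+j}=\cD_j$, and so $N_n^{n-2+j}$ is
generated by the rigid commutators of depth at most $j$.
\end{theorem}

\begin{proof}
Both claims hold for $j=0$, and we proceed by induction using
Theorem~\ref{thm:known}\eqref{it:sat}. Let $j\ge1$. If $c\in\cM^{n-2+j}$, then
$[c,\cG]\subseteq\cM^{n-3+j}\subseteq\cD_{j-1}$, and $\ell(c)\le j$ by
Eq.~\eqref{eq:rec}.

Now let $j\le\max\Set{1,\sqrt n-6}$, so that $\cM^{n-3+j}=\cD_{j-1}$. We must
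show that $\ell([c,d])\le j-1$ whenever $\ell(c)\le j$ and $\ell(d)\le j-1$.
If $c$ or $d$ lies in $\cG$, this follows from Eq.~\eqref{eq:rec} and
$[\cG,\cG]\subseteq\cG$, and if $[c,d]\in\cG$ there is nothing to prove. In
the remaining case $2\le j\le\sqrt n-6\le\rho$, and
Proposition~\ref{prop:key} gives
\[
  \ell([c,d])\le2j-1-\sqrt n+\tfrac{13}2\le j-\tfrac12 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:index}
For $n-1\le i\le n+\sqrt n-8$, the number $\log_2\Size{N_n^i:N_n^{i-1}}$
equals the number of $c=\rc aI\in\cE$ with
$2\ex(c)+\bar\mu(c)-\Size I=i-n+3$.
\end{corollary}

\begin{remark}
A commutator $\rc aI$ has depth $1$ when its excess is $1$ and no move keeps
it so, that is, when $\sum I=a+1$, the set $I$ is unrefinable, and
$\Set{1,\dots,n-a}\subseteq I$. The case $j=1$ of Theorem~\ref{thm:main} is
thus the theorem of~\cite{ACGS22}.
\end{remark}

\begin{remark}\label{rem:sharp}
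For every $n\ge9$, the equality $\cM^{n-2+j}=\cD_j$ fails for $j=\rho-2$ or
for $j=\rho-1$. Indeed, let $c=\rc4{\Set{2,3}}$ and $d=\rc9{\Set{1,4,5}}$. By
Proposition~\ref{prop:formula}, $\ell(c)\le\rho-1$ and $\ell(d)\le\rho-2$. The
commutator $[c,d]=\rc9{\Set{1,2,3,5}}$ has a packing with
$Z=\Set{1,\dots,\rho}$ and $b=\sum Z-1$, in which $Z_5=\Set4$ and
$Z_0=\Set{5,\dots,\rho}$. So it has depth $\rho-1$, and
$[\cD_{\rho-1},\cD_{\rho-2}]\not\subseteq\cD_{\rho-2}$.
\end{remark}

\subsection*{An example}
Let $n=100$, so that $\rho=13$, $\rho^*=12$, and Theorem~\ref{thm:main} covers
$i\le102$. The commutator $c=\rc{88}{\Set{2,\dots,13}}$ has excess $2$ and
$\mu(c)=13$. Its depth is $4$, as realized by
\[
  c\to\rc{89}{\Set{1,\dots,13}}\to\rc{89}{\Set{2,\dots,13}}
  \to\rc{90}{\Set{1,\dots,13}},
\]
and so $c\in N_{100}^{102}\setminus N_{100}^{101}$.

\section{The growth of the chain}\label{sec:growth}

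We put
\[
  \gamma=\frac{\pi}{\sqrt{12}},\qquad
  \lambda=\frac{\ln2}{\gamma}=0.764\ldots,\qquad
  \theta_0=\sqrt2-\lambda .
\]
We need two things. The first is an upper bound for the step at which most
rigid commutators enter the chain, valid beyond the range of
Theorem~\ref{thm:main}. The second is the value of $\mu$ for most partitions.

\begin{lemma}\label{lem:class}
Fix $0<\eps<1$ and let $n$ be large enough. Let $\cK$ be the set of rigid
commutators with base at least $(1-\eps)n$ and no part greater than $2\eps n$.
If $0\le j\le\sqrt{2(1-\eps)n}-5$, then every $c\in\cK$ with
$\phi(c)+\rho-2\le j$ lies in $\cM^{n-2+j}$.
\end{lemma}

\begin{proof}
For $j=0$ this holds because $\phi(c)+\rho-2\ge\ell(c)\ge1$ on $\cE$. Let
$j\ge1$, let $c=\rc aI$ be as in the statement, and let $d\in\cM^{n-3+j}$ with
$[c,d]\ne1$. By induction and Fact~\ref{fact:weight}, it is enough to show
that $\phi(d)\le-1$ and $[c,d]\in\cK$. Note that
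$\ex(d)\le\ell(d)\le j-1<\rho$ by Theorem~\ref{thm:main}, and that either the
base of $d$ is a part of $c$, or $a$ is a part of $d$.

If $d\in\cG$, then $\phi(d)\le-1$. If $d\in\cE$, then Lemma~\ref{lem:mu} and
Fact~\ref{fact:corr} give $\bar\mu(d)\ge\sqrt{2(1-\eps)n}-3\ge j+2$ in both
cases, so $\phi(d)=\ell(d)+2-\bar\mu(d)\le-1$.

If the base of $d$ is a part of $c$, then clearly $[c,d]\in\cK$. If $a$ is a
part of $d$, the other parts of $d$ add up to at most
$n-a+\ex(d)\le2\eps n$, and again $[c,d]\in\cK$.
\end{proof}

\subsection{Refinements of a random partition}
Let $q(m)$ be the number of partitions of $m$ into distinct parts. We use the
following results.
\begin{itemize}
\item The Hardy--Ramanujan formula~\cite{HR18}:
  $q(m)\sim\kappa\,m^{-3/4}e^{2\gamma\sqrt m}$ for a constant $\kappa>0$.
\item The bounded differences inequality~\cite{McD89}: a function of $N$
  independent random variables, which changes by at most $D$ when one of them
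  changes, is at distance $u$ or more from its mean with probability at most
  $2e^{-2u^2/(ND^2)}$.
\item Kahn's theorem~\cite[Theorem~1.2]{Kah96}: for all $k$ and $\eta>0$ there
  is $\sigma>0$ with the following property. Suppose that the edges of a
  hypergraph have size at most $k$ and carry non-negative weights, with total
  weight at most $1$ through each vertex and less than $\sigma$ through each
  pair of vertices. Then there is a matching whose size is at least $1-\eta$
  times the sum of all the weights.
\end{itemize}
A \emph{refinement} of $I$ is a disjoint union of sets $Z_x$, $x\in I$, of
positive integers with $\sum Z_x=x$. Item (1) below goes back to Erd\H{o}s and
Lehner~\cite{EL41}, and the random model in the proof is
Fristedt's~\cite{Fri93}.

\begin{proposition}\label{prop:random}
Fix $0<\eps<1$. As $m\to\infty$, all but $o(q(m))$ of the partitions $I$ of
$m$ into distinct parts have the following properties:
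\begin{enumerate}
\item $\bigl|\Size I-\lambda\sqrt m\bigr|\le\eps\sqrt m$ and
  $\max I\le\eps m$;
\item $I$ has a refinement with at least $(1-\eps)\sqrt{2m}$ elements.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x\ge0$ let $p_x=1/(1+e^{\gamma x/\sqrt m})$. Let $I$ contain each
$x\ge1$ independently with probability $p_x$. Conditioned on $\sum I=m$, the
set $I$ is uniformly distributed. Comparison with integrals gives
\[
  \sum_{x\ge1}p_x\sim\lambda\sqrt m,\qquad\sum_{x\ge1}xp_x\sim m,\qquad
  \sum_{x\ge1}\ln\bigl(1+e^{-\gamma x/\sqrt m}\bigr)\le\gamma\sqrt m .
\]
So $\sum I=m$ has probability at least
$q(m)e^{-2\gamma\sqrt m}\sim\kappa m^{-3/4}$. It is therefore enough to show
that, without conditioning, (1) and (2) fail with probability
$e^{-\Omega(\sqrt m)}$. For (1) this follows from Chernoff's bound and a union
bound. For (2), let $r=\lfloor\sqrt{2m}\rfloor$. We shall split most of the
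parts greater than $r$ into integers up to $r$ which are missing from $I$.

\smallskip
\emph{Step 1: a random splitting.} For $1\le s\le r$ put
\[
  \pi_{r+s}=\frac{(p_{s-1}-p_s)(r-s+1)}{2p_{r+s}},
\]
and put $\pi_x=0$ for $x>2r$. Write $g=\gamma\sqrt2$ and $u=\gamma s/\sqrt m$.
Since $p_{s-1}-p_s\le\gamma/(4\sqrt m)$ and $1/p_{r+s}\le(1+e^g)e^u$, for
large $m$ we have
\[
  \pi_{r+s}\le\tfrac18(1+e^g)(g-u)e^u+o(1)
  \le\tfrac18(1+e^g)e^{g-1}+o(1)<0.8 .
\]
We split an integer $x>r$ into pieces as follows. With probability $\pi_x$,
the pieces are $y$ and $x-y$, with $y$ uniform in $\Set{x-r,\dots,r}$.
Otherwise we start from the single piece $x$ and, as long as the largest piece
$v$ exceeds $r$, we \emph{cut} it into $y$ and $v-y$, with $y$ uniform in
$\Set{1,\dots,v-1}$.

A cut produces every $y\le r$ with the same expected multiplicity. Since the
final pieces add up to $x$, under the second rule each $y\le r$ occurs among
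them with expected multiplicity $2x/(r(r+1))$. Let $\Lambda(y)$ be the sum
over $x>r$ of $p_x$ times the expected multiplicity of $y$ among the pieces of
$x$. The first rule contributes $\sum_{s\le y}(p_{s-1}-p_s)$, so
$\Lambda(y)=p_0-p_y+\beta$ with $\beta$ independent of $y$. From
$\sum_{y\le r}y\Lambda(y)=\sum_{x>r}xp_x$ we get
$(p_0+\beta)\binom{r+1}2=\sum_xxp_x\sim m$. Hence
\begin{equation}\label{eq:load}
  \Lambda(y)=1-p_y+o(1)\qquad\text{uniformly for }1\le y\le r .
\end{equation}

\smallskip
\emph{Step 2: a weighted hypergraph.} Let $\delta=\eps^2/4$. Fix an integer
$C\ge2$ such that $\sum_{x\le Cr}xp_x\ge(1-\delta/2)m$ for large $m$, and fix
$\eta=\delta/(10C)$ and an integer $k>4C/\eta$. Implied constants may depend
on these numbers. The vertices of our hypergraph are $1,\dots,Cr$. Its edges
are the sets $A=\Set x\cup Y$, where $r<x\le Cr$ and $Y$ is an outcome of the
splitting of $x$ with at most $k$ pieces, all distinct. The weight $\omega(A)$
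is $p_x$ times the probability of that outcome. We write $\omega(v)$ and
$\omega(v,v')$ for the total weight through a vertex and through a pair of
vertices.

The expected number of pieces is at most $2C$, so there are more than $k$ with
probability less than $\eta/2$. Whatever has happened before, a cut produces a
prescribed value with probability at most $2/r$. The first rule is chosen and
produces a prescribed value with probability at most
$2\pi_x/(2r-x+1)=O(1/r)$. Hence an outcome with at most $k$ pieces, two of
them equal, occurs with probability $O(1/r)$. For large $m$ we obtain
\[
  \sum_A\omega(A)\ge(1-\eta)W,\qquad\text{where}\quad
  W=\sum_{r<x\le Cr}p_x=\Theta(r),\quad W\le r .
\]
The same estimates give $\omega(x,y)=O(1/r)$ for $y\le r<x$. Now let
$y,y'\le r$ be distinct. If both are pieces of some $x\ne y+y'$, then either
they were produced by different cuts, or they come from cutting a piece $y+y'$
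which was produced by an earlier cut. So each $x\ne y+y'$ contributes
$O(1/r^2)$ to $\omega(y,y')$, while $x=y+y'$ contributes $O(1/r)$. Therefore
\begin{equation}\label{eq:codeg}
  \omega(v,v')=O(1/r)\qquad\text{for all }v\ne v' .
\end{equation}

\smallskip
\emph{Step 3: a matching.} Call a vertex $v$ \emph{active} if $v>r$ and
$v\in I$, or if $v\le r$ and $v\notin I$. These events are independent, and
their probabilities $f_v$ are bounded away from $0$. By Eq.~\eqref{eq:load},
$\omega(v)\le(1+o(1))f_v$ for all $v$. Put
$t(A)=\omega(A)/\prod_{v\in A}f_v$ if all the vertices of $A$ are active, and
$t(A)=0$ otherwise. Then $t(A)=O(\omega(A))$, and $t(A)$ has mean $\omega(A)$.

Given that $v$ is active, the total $t$-weight $t(v)$ through $v$ has mean
$\omega(v)/f_v\le1+o(1)$. Its variance is $O(1/r)$ by Eq.~\eqref{eq:codeg},
because edges meeting only in $v$ have independent weights. Hence
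$\sum_v\max\Set{0,t(v)-1}$ has mean $o(r)$. By removing at most this much
weight we make $t(v)\le1$ for all $v$, and Kahn's theorem applies. If $\nu$ is
the largest size of a matching on the active vertices, it follows that the
mean of $\nu$ is at least $(1-3\eta)W$ for large $m$.

Changing the status of one vertex changes $\nu$ by at most $1$. By the bounded
differences inequality, with probability $1-e^{-\Omega(r)}$ we have
\[
  \nu\ge(1-4\eta)W,\qquad\Size{I\cap(r,Cr]}\le(1+\eta)W,\qquad
  \sum\bigl(I\cap[1,Cr]\bigr)\ge(1-\delta)m .
\]
In that case, replace $x$ by $Y$ for every edge $\Set x\cup Y$ of a largest
matching. This gives a refinement $Z$ of $I$. The parts in $(r,Cr]$ that have
not been replaced add up to at most $5\eta W\cdot Cr\le\delta m$, so
$Z\cap[1,r]$ has sum at least $(1-2\delta)m$. Since $1+\dots+r\le m+r$, the
number $h$ of positive integers up to $r$ missing from $Z$ satisfies
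$h^2/2\le2\delta m+r$. Thus $h\le(\eps+o(1))\sqrt m$, and
$\Size Z\ge r-h\ge(1-\eps)\sqrt{2m}$ for large $m$.
\end{proof}

\subsection{Orders and indices}
Recall that $a_n=\sum_{m\le n}(q(m)-1)=\log_2\Size{N_n^{n-2}:N_n^{n-3}}$ is
the last of the indices computed in~\cite{ACGS21b}.

\begin{theorem}\label{thm:growth}
Fix $0\le\theta\le\sqrt2$ and let $i=\lfloor n+\theta\sqrt n\rfloor$. Then, as
$n\to\infty$,
\[
  \log_2\Size{N_n^i}\sim
  \max\bigl\{1,\,e^{\gamma(\theta-\theta_0)/2}\bigr\}\,
  \log_2\Size{N_n^{n-2}},
\]
and $\log_2\Size{N_n^{n-2}}\sim\gamma^{-1}\sqrt n\,a_n$.
\end{theorem}

\begin{proof}
Let $I$ range over the finite sets of positive integers. Summing the
Hardy--Ramanujan formula gives, uniformly for $0\le\xi\le2$,
\begin{align}
  \#\Bigl\{I\Bigm|\sum I\le n+\xi\sqrt n\Bigr\}
    &\sim e^{\gamma\xi}a_n,\label{eq:sets}\\
  \#\Bigl\{(a,I)\Bigm|1\le a\le n,\ \sum I\le a+\xi\sqrt n\Bigr\}
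    &\sim\gamma^{-1}e^{\gamma\xi}\sqrt n\,a_n,\label{eq:pairs}
\end{align}
and the sets with $\sum I<n-n^{2/3}$ contribute negligibly to both counts.
Call $I$ \emph{typical} if $\sum I\ge n-n^{2/3}$ and $I$ has the properties in
Proposition~\ref{prop:random} with $\eps=\eps_n$. If $\eps_n\to0$ slowly
enough, the sets which are not typical are negligible in both counts.

For a pair $(a,I)$ counted in Eq.~\eqref{eq:pairs} with $I$ typical, we have
$a\sim n$ and $\max I=o(n)$. So it defines a rigid commutator $c=\rc aI$,
which for large $n$ lies in the set $\cK$ of Lemma~\ref{lem:class}, whatever
the fixed value of $\eps$ in that lemma. Taking $\xi=0$ we get the estimate
for $N_n^{n-2}$. If $c\in\cE$, a refinement of $I$ is a packing with $b=a$, so
$\mu(c)\sim\sqrt{2n}$ by Fact~\ref{fact:pack}. As $\Size I\sim\lambda\sqrt n$,
Proposition~\ref{prop:formula} shows that both $\ell(c)$ and $\phi(c)+\rho-2$
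are equal to
\begin{equation}\label{eq:typical}
  2\ex(c)+(\theta_0+o(1))\sqrt n .
\end{equation}

Let $j=i-n+2$ and $\xi=\max\Set{0,(\theta-\theta_0)/2}$. By
Theorem~\ref{thm:main}, every non-trivial $c\in\cM^i$ has
$\ex(c)\le\ell(c)\le j\le2\sqrt n$. If its set of parts is typical, then
$\ex(c)\le(\xi+o(1))\sqrt n$ by Eq.~\eqref{eq:typical}. Now
Eq.~\eqref{eq:pairs} gives the upper bound for
$\log_2\Size{N_n^i}=\Size{\cM^i}-1$.

The lower bound is trivial if $\theta\le\theta_0$. If
$\theta_0<\theta<\sqrt2$, apply Lemma~\ref{lem:class} with $\eps$ such that
$\theta<\sqrt{2(1-\eps)}$. For any fixed $\xi'<\xi$ and large $n$, it shows
that $\cM^i$ contains every $c$ with a typical set of parts and
$\ex(c)\le\xi'\sqrt n$, and Eq.~\eqref{eq:pairs} applies again. The case
$\theta=\sqrt2$ follows because the chain is increasing.
\end{proof}

\begin{corollary}\label{cor:growth}
For all but $o(\sqrt n)$ of the integers $i=n+\theta\sqrt n$ with
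$0\le\theta\le\sqrt2$,
\[
  \frac{\log_2\Size{N_n^i:N_n^{i-1}}}{a_n}=
  \begin{cases}
    o(1) & \text{if }\theta<\theta_0,\\[2pt]
    \frac12e^{\gamma(\theta-\theta_0)/2}+o(1) & \text{if }\theta\ge\theta_0 .
  \end{cases}
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:growth}, the numerators add up to $o(\sqrt n\,a_n)$ over
the range $\theta<\theta_0$, which settles the first case. Let
$\theta\ge\theta_0$ and $\xi=(\theta-\theta_0)/2$. The commutators
$\rc aI\in\cE$ with a given $I^*=J$ lie on one sequence of moves
\[
  \cdots\to\rc a{J\cup\Set1}\to\rc aJ\to\rc{a+1}{J\cup\Set1}\to\cdots,
\]
and a move takes $\cM^i$ into $\cM^{i-1}$. So at most one of them lies in
$\cM^i\setminus\cM^{i-1}$. By Eq.~\eqref{eq:typical}, all but $o(a_n)$ of the
sets $J$ that occur satisfy $\sum J\le n+(\xi+o(1))\sqrt n$. Asymptotically
half of the sets in Eq.~\eqref{eq:sets} avoid $1$. The numerator is therefore
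at most $(\frac12e^{\gamma\xi}+o(1))a_n$, uniformly in $i$. These bounds add
up to $(\sqrt2-1+o(1))\gamma^{-1}\sqrt n\,a_n$. By Theorem~\ref{thm:growth} so
do the numerators, and hence the bound is asymptotically attained for all but
$o(\sqrt n)$ values of $i$.
\end{proof}

\section{The membership problem}\label{sec:hard}

For $i\le n-1$, whether $\rc aI$ lies in $N_n^i$ can be decided in time
polynomial in $n$. For later terms Theorem~\ref{thm:main} requires the
solution of a packing problem, and we now show that this cannot be avoided.

Hulett, Will and Woeginger~\cite{HWW08} proved that numerical matching with
target sums is strongly NP-hard even for distinct integers. That is, the
following problem is NP-hard when the numbers are written in unary. Given sets
$A$, $B$, $D$, each of $m$ distinct positive integers, with
$\sum A+\sum B=\sum D$, decide whether $A$ can be matched with $B$ so that the
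sums of the $m$ pairs are the elements of $D$.

\begin{theorem}\label{thm:hard}
Fix $\eps>0$. Given $n$ in unary, a rigid commutator $\rc aI$, and an integer
$i$ with $n-2\le i\le n+\min\Set{n^\eps,\sqrt n-8}$, it is coNP-complete to
decide whether $\rc aI\in N_n^i$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:formula}, a packing with
enough items certifies that $\rc aI\notin N_n^i$. So the problem is in coNP.

Let $A,B,D$ be an instance of the matching problem. Let $K\ge2$ be the least
integer which exceeds $m$, $m^{1/\eps}$ and all the given numbers. Put
\[
  A'=A+6K,\qquad B'=B+8K,\qquad D'=D+14K,\qquad M=9K,
\]
\[
  I=\bigl(\Set{1,\dots,M}\setminus(A'\cup B')\bigr)\cup D',\qquad
  n=\binom{M+1}2-1,\qquad c=\rc nI .
\]
Then $\sum I=n+1$, $\Size I=M-m$ and $\rho=M$. By
Proposition~\ref{prop:formula}, $\ell(c)=1+\mu(c)-M+m$. Hence $\ell(c)>m$ if
and only if $\mu(c)=M$, that is, if and only if $\Set{1,\dots,M}$ is a
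refinement of $I$.

A solution of the instance clearly gives such a refinement. Conversely,
suppose that $\Set{1,\dots,M}$ is the disjoint union of sets $Z_x$, $x\in I$,
with $\sum Z_x=x$. If $x\le M$ and $Z_x\ne\Set x$, exchange the content of
$Z_x$ with the item $x$. This preserves all the sums and does not touch a bin
with $Z_y=\Set y$. So we may assume $Z_x=\Set x$ for all $x\in I$ with
$x\le M$, and then the bins $Z_x$ with $x\in D'$ partition $A'\cup B'$. We
have $A'\subseteq(6K,7K)$, $B'\subseteq(8K,9K)$ and $D'\subseteq(14K,15K)$.
Each of these bins therefore consists of one element of $A'$ and one of $B'$,
which solves the instance.

Finally, $n$ is bounded by a polynomial in the size of the instance, and
$\sqrt n\ge6K$, so $m\le\sqrt n-6$ and $m\le n^\eps$. By
Theorem~\ref{thm:main}, the instance has a solution if and only if
$c\notin N_n^{n-2+m}$.
\end{proof}

\begin{corollary}
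Unless $\mathrm{P}=\mathrm{NP}$, the sets $\cM^i$ with $i>n-2$ cannot be
described by a condition on $(n,i,a,I)$ that is decidable in time polynomial
in $n$.
\end{corollary}

\section{Problems for future research}\label{sec:open}

\subsection*{The exact range of the depth}
Theorem~\ref{thm:main} and Remark~\ref{rem:sharp} place the first $j$ with
$\cM^{n-2+j}\ne\cD_j$ between $\sqrt n-6$ and $\sqrt{2n}$. We do not know the
right constant. The loss in our proof comes from Lemma~\ref{lem:mu}, which
makes no use of the size of the excess.

\subsection*{Later terms}
The upper bound $\cM^{n-2+j}\subseteq\cD_j$ holds along the whole chain, but
we have no matching lower bound after step $n+\sqrt{2n}$. From there on,
commutators of non-negative weight can no longer be neglected, and the order
in which they enter the chain affects the later terms.
Theorem~\ref{thm:hard} does not rule out an asymptotic law like
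Theorem~\ref{thm:growth} for these terms. Such a law, and the number of steps
needed to reach $\Sigma_n$, remain to be found.

\end{document}
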